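\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\al}{{(\alpha)}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{roughA}{Theorem \ref{thm:wp} (Rough statement)}
\newtheorem*{roughB}{Theorem \ref{thm:sw} (Rough statement)}
\newtheorem*{roughC}{Theorem \ref{thm:shear} (Rough statement)}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Free-surface MHD and shallow-water limit]{Free-surface ideal magnetohydrodynamics in a thin layer, and shallow-water limit}
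\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R35, 76W05, 76B03}
\keywords{Magnetohydrodynamics, free surface, shallow water, hydrostatic limit}

\begin{abstract}
We justify Gilman's shallow-water magnetohydrodynamics equations as a limit of the three-dimensional incompressible ideal MHD equations with a free surface, gravity and rotation. The velocity, the magnetic field and the surface elevation are all of size one. For weakly sheared data, we prove Sobolev bounds on a time interval independent of the shallowness parameter $\mu$. We then show that the solution exists on any compact interval where the shallow-water solution is smooth, and that its vertical averages are approximated with the optimal error $O(\mu)$. The next term of the expansion is identified. For planar flows, we show that the magnetic field removes the need for weak shear: the hydrostatic limit holds for shear of size one, provided that it is sub-Alfv\'enic.
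\end{abstract}
\maketitle

\section{Introduction}
\subsection{Physical setting}
Let $\T^2$ be a flat torus. An incompressible, inviscid and perfectly conducting fluid fills the layer
\[\Omega_t:=\{(x,z)\in\T^2\times\R,\ -1<z<\eta(t,x)\},\]
whose depth is $h:=1+\eta$. We write $U=(V,w)$ for its velocity and $B=(B_h,B_3)$ for its magnetic field, measured as an Alfv\'en velocity. The square of the ratio of vertical to horizontal scales is $\mu\in(0,1]$, and $f\in\R$ is the Coriolis parameter. In non-dimensional form, the ideal MHD equations are
\begin{equation}\label{mhd}
\left\{\begin{aligned}
\partial_tV+U\cdot\nabla V-B\cdot\nabla B_h+fV^\perp+\nabla_xq&=0,\\
\mu(\partial_tw+U\cdot\nabla w-B\cdot\nabla B_3)+\partial_zq&=0,\\
\partial_tB+U\cdot\nabla B-B\cdot\nabla U&=0,\\
\nabla\cdot U=\nabla\cdot B&=0,
\end{aligned}\right.\qquad\text{in }\Omega_t,
\end{equation}
where $q-z$ is the sum of the fluid and magnetic pressures. The field is confined to the layer, so that, with $N:=(-\nabla_x\eta,1)$,
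\begin{equation}\label{bc}
q=\eta,\quad \partial_t\eta=U\cdot N,\quad B\cdot N=0\quad\text{at }z=\eta;\qquad w=B_3=0\quad\text{at }z=-1.
\end{equation}
We call $(\eta,U,B)$ \emph{admissible} if it is smooth, $h>0$, both fields are divergence-free, $B\cdot N=0$ at the surface and $w=B_3=0$ at the bottom.

Gilman \cite{Gilman} proposed to describe the solar tachocline by setting $\mu=0$ and taking $V$ and $B_h$ independent of $z$. This leads to the shallow-water MHD equations on $\T^2$:
\begin{equation}\label{smhd}
\left\{\begin{aligned}
\partial_t\eta+\nabla_x\cdot(hV)&=0,\\
\partial_tV+V\cdot\nabla_xV-B_h\cdot\nabla_xB_h+fV^\perp+\nabla_x\eta&=0,\\
\partial_tB_h+V\cdot\nabla_xB_h-B_h\cdot\nabla_xV&=0,
\end{aligned}\right.\qquad \nabla_x\cdot(hB_h)=0.
\end{equation}
This system has become a standard model in astrophysical fluid dynamics. Its hyperbolic structure is studied in \cite{DeSterck}, and higher-order models are derived in \cite{Dellar} and \cite{AO}. These derivations do not show that solutions of \eqref{mhd} survive as $\mu\to0$, nor that they stay close to solutions of \eqref{smhd}. To our knowledge both questions have remained open, and our purpose is to answer them.

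At fixed $\mu$, free-boundary incompressible MHD is well understood in neighbouring geometries: see \cite{HaoLuo} for a priori estimates, and \cite{GuWang,SWZ,IPTT} for well-posedness. These works do not address uniformity in the depth. Thin layers between two rigid walls are treated in \cite{Xu}; there are then no gravity waves and the limit is incompressible. Without magnetic field, the shallow-water limit is justified in Sobolev spaces in \cite{ASL} for irrotational flows (see also \cite{Lannes}), in \cite{CL} with vorticity, and in \cite{Fradin} with weak density variations.

Our strategy is taken from Fradin \cite{Fradin}. Instead of reducing the equations to the surface, he estimates horizontal derivatives in the bulk with Alinhac's good unknown \cite{Alinhac}. He recovers vertical derivatives from a vorticity which is scaled, as in \cite{CL}, so as to propagate $\partial_zV=O(\sqrt\mu)$. He also uses coordinates without vertical advection to construct solutions. Here the Lorentz force generates vorticity, and it is of size one. We therefore run the argument on the two Els\"asser fields $Z^\pm:=U\pm B$, whose vorticities satisfy transport equations, as is used for instance in \cite{SWZ}. Coordinates without vertical advection play a new role in our third result.

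\subsection{First result: well-posedness uniformly in $\mu$}
Functions on $\Omega_t$ are identified with functions on $S:=\T^2\times(-1,0)$ through $z=r+(1+r)\eta$. For $k\geq1$ we set
\begin{equation}\label{M}
M_k:=|\eta|_{H^k}+\sum_\pm\Big(\|Z_h^\pm\|_{H^k}+\sqrt\mu\,\|Z_3^\pm\|_{H^k}+\frac1{\sqrt\mu}\|\partial_rZ_h^\pm\|_{H^{k-1}}\Big).
\end{equation}
The pressure is determined by the other unknowns, see \eqref{press}, and the Rayleigh--Taylor coefficient is $a:=1-\partial_zq|_{z=\eta}$. Let $s\geq10$ be an integer and $M,c_*>0$. Our assumptions on the initial data are
\begin{gather}
h\geq c_*,\tag{H.1}\label{H1}\\
a\geq c_*,\tag{H.2}\label{H2}\\
M_s\leq M.\tag{H.3}\label{H3}
\end{gather}

\begin{roughA}
Under \eqref{H1}--\eqref{H3}, the system \eqref{mhd}--\eqref{bc} has a unique solution on a time interval independent of $\mu$, on which $M_s$ is bounded independently of $\mu$.
\end{roughA}

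\begin{remark}
Assumption \eqref{H3} restricts the vertical shear to $O(\sqrt\mu)$, but the vertical vorticity and current may be of size one. Under \eqref{H1} and \eqref{H3} one has $a=1+O(\mu)$, so \eqref{H2} is automatic for small $\mu$ if $c_*<1$. The data are smooth, but the constants only depend on $M_s$. We have not tried to lower $s$.
\end{remark}

\subsection{Second result: shallow-water limit}
A bar denotes the vertical average.

\begin{roughB}
Consider a smooth solution of \eqref{smhd} on $[0,T]$, where $T$ is arbitrary, and data satisfying \eqref{H3} whose averages are $O(\mu)$-close to it. For small $\mu$, the solution of \eqref{mhd}--\eqref{bc} exists on $[0,T]$, and $(\eta,\overline V,\overline{B_h})$ remains $O(\mu)$-close to the shallow-water solution.
\end{roughB}

\begin{remark}
The fields $V$ and $B_h$ themselves are approximated up to $O(\sqrt\mu)$, which is the size of the shear. The rate $O(\mu)$ for the averages is optimal, as Proposition \ref{prop:next} shows by computing the term of order $\mu$.
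\end{remark}

\subsection{Third result: planar flows with shear of size one}
Without magnetic field, the hydrostatic limit can fail when the shear is of size one; see \cite{Grenier} for rigid walls. In three dimensions, a uniform field has no effect on motions that are invariant along it, so some restriction on the shear is to be expected. The situation is different for flows in a vertical plane containing the field.

\begin{roughC}
Consider planar data with $f=0$, such that $|V_1-c|<B_1$ for some function $c$ of $x$ alone. With no smallness assumption on the shear, the solution exists on a time interval independent of $\mu$, and converges at the rate $O(\mu)$ to the solution of the hydrostatic system \eqref{hyd}.
\end{roughC}

\begin{remark}
The closest result known to us is due to Renardy \cite{Renardy}, who proved well-posedness of the hydrostatic MHD equations for sub-Alfv\'enic flows in a channel. Theorem \ref{thm:shear} allows a free surface and justifies the limit. The magnetic flux function is also the key to the study of MHD boundary layers in \cite{LXY}. Our energy is a continuous analogue of the secondary symmetrization of current-vortex sheets \cite{Trakhinin,CMST}.
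\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:str} fixes the domain and introduces the good unknown. Section \ref{sec:est} contains the estimates and the construction of solutions. We give this construction because the results quoted above do not cover our geometry. Section \ref{sec:sw} deals with the shallow-water limit, and Section \ref{sec:shear} with planar flows. Standard inequalities are collected in Appendix \ref{app}.

\subsection{Notations}
\begin{itemize}
\item Norms on $S$ are written $\|\cdot\|$, and norms on $\T^2$ are written $|\cdot|$. Repeated indices are summed.
\item For $X=(X_h,X_3)$ we set $\tilde X:=(X_h,\sqrt\mu X_3)$ and $X^\perp:=(-X_2,X_1,0)$.
\item The multi-index $\alpha$ is always horizontal, and $[\partial^\alpha;g_1,g_2]:=\partial^\alpha(g_1g_2)-g_2\partial^\alpha g_1-g_1\partial^\alpha g_2$.
\item In Section \ref{sec:est}, the constant implied by $\lesssim$ depends only on $f$, the Sobolev index, an upper bound for $M_6$, and positive lower bounds for $h$ and $a$. In particular it is independent of $\mu$.
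\end{itemize}

\section{Straightening the fluid domain}\label{sec:str}
\subsection{The change of variables}
Let $\varphi(t,x,r):=(x,r+\sigma(t,x,r))$, where $\sigma=0$ at $r=-1$, $\sigma=\eta$ at $r=0$, and $J:=1+\partial_r\sigma>0$. Except in Section \ref{sec:shear}, we take
\begin{equation}\label{sigma}
\sigma=(1+r)\eta,\qquad\text{so that }J=h\quad\text{and}\quad\overline g=\int_{-1}^0g\,dr.
\end{equation}
With $\partial_3:=\partial_r$, the Eulerian derivatives become $\partial_i^\varphi:=\partial_i-J^{-1}\partial_i\sigma\,\partial_r$ for $i\in\{t,1,2,3\}$. We set
\[\nabla_\mu:=(\partial_1^\varphi,\partial_2^\varphi,\mu^{-1/2}\partial_3^\varphi),\qquad \n:=(-\nabla_x\sigma,1).\]
Then $X\cdot\nabla^\varphi=\tilde X\cdot\nabla_\mu$, and
\begin{equation}\label{div}
J\nabla^\varphi\cdot X=J\nabla_\mu\cdot\tilde X=\nabla_x\cdot(JX_h)+\partial_r(X\cdot\n).
\end{equation}
In terms of $Z^\pm=U\pm B$, the system \eqref{mhd} reads
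\begin{equation}\label{els}
D^\mp\tilde Z^\pm+fU^\perp+\nabla_\mu q=0,\qquad\nabla_\mu\cdot\tilde Z^\pm=0,
\end{equation}
where
\[D^\pm:=\partial_t^\varphi+Z^\pm\cdot\nabla^\varphi=\partial_t+Z^\pm_h\cdot\nabla_x+W^\pm\partial_r,\qquad JW^\pm:=Z^\pm\cdot\n-\partial_t\sigma.\]
Because $B$ is tangent to the boundary, \emph{both} $W^+$ and $W^-$ vanish on $\partial S$. By \eqref{div},
\begin{equation}\label{mass}
\partial_tJ+\nabla_x\cdot(JZ_h^\pm)+\partial_r(JW^\pm)=0,\qquad\text{hence}\qquad\frac d{dt}\int_SJg=\int_SJD^\pm g.
\end{equation}

\subsection{Alinhac's good unknown}
We set $g^\al:=\partial^\alpha g-\partial^\alpha\sigma\,\partial_3^\varphi g$.

\begin{lemma}\label{lem:al}
For $i\in\{t,1,2,3\}$, let $K_i:=[\partial^\alpha;\partial_i\sigma,\partial_3^\varphi g]$ and $C^\alpha_ig:=K_i-J^{-1}\partial_i\sigma\,K_3$. Then
\begin{equation}\label{al}
\partial_i^\varphi g^\al=(\partial_i^\varphi g)^\al+C^\alpha_ig,\qquad(g_1g_2)^\al=g_1^\al g_2+g_1g_2^\al+[\partial^\alpha;g_1,g_2].
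\end{equation}
\end{lemma}
\begin{proof}
Apply $\partial^\alpha$ to $\partial_ig=\partial_i^\varphi g+\partial_i\sigma\,\partial_3^\varphi g$. Since the operators $\partial_i^\varphi$ commute, we obtain
\[\partial_ig^\al=(\partial_i^\varphi g)^\al+\partial_i\sigma\,(\partial_3^\varphi g)^\al+K_i.\]
Subtracting $J^{-1}\partial_i\sigma$ times the same identity for $i=3$ gives the first formula. The second is Leibniz' rule.
\end{proof}
By \eqref{A2}, $C_i^\alpha g$ is controlled in $L^2$ by the $H^{|\alpha|-1}$ norms of $\partial_i\sigma$, $\partial_r\sigma$ and $\partial_3^\varphi g$, when $|\alpha|\geq4$.

\section{Main estimates and proof of Theorem \ref{thm:wp}}\label{sec:est}
\subsection{Pressure estimates}
The divergence of \eqref{els}, and its third component at the bottom, give
\begin{equation}\label{press}
\nabla_\mu\cdot\nabla_\mu q=\Gamma:=-\partial_i^\varphi Z_j^+\partial_j^\varphi Z_i^--f\nabla^\varphi\cdot U^\perp,\qquad q|_{r=0}=\eta,\qquad\partial_rq|_{r=-1}=0.
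\end{equation}
The next statement holds for a general $\sigma$.

\begin{proposition}\label{prop:press}
Let $k\geq6$ and $P_k:=\|\sigma\|_{H^k}+|\eta|_{H^k}+\sum_\pm\|Z^\pm\|_{H^{k-1}}$. With $C$ depending only on $k$, $f$, $P_6$ and $\inf J$, the solution of \eqref{press} satisfies
\begin{gather}
\|\nabla_\mu q\|_{H^{k-1}}+\mu^{-1}\|\partial_rq\|_{H^{k-2}}+\mu^{-1}\|q-\eta\|_{H^{k-2}}\leq CP_k,\label{q}\\
|a-1|_{W^{1,\infty}}\leq C\mu,\qquad|\partial_ta|_{L^\infty}\leq C\Big(\|\partial_t\sigma\|_{H^4}+|\partial_t\eta|_{H^4}+\sum_\pm\|\partial_tZ^\pm\|_{H^3}\Big).\label{a}
\end{gather}
\end{proposition}
\begin{proof}
Let $q':=q-\eta$, $F:=(\nabla_xq',\mu^{-1/2}\partial_rq')$ and
\[G:=A\Big(F+\begin{pmatrix}\nabla_x\eta\\0\end{pmatrix}\Big),\qquad A:=\begin{pmatrix}J\,\mathrm{Id}&-\sqrt\mu\nabla_x\sigma\\-\sqrt\mu\nabla_x\sigma^T&(1+\mu|\nabla_x\sigma|^2)/J\end{pmatrix}.\]
The matrix $A$ is positive definite uniformly in $\mu$, and \eqref{press} becomes
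\begin{equation}\label{G}
\nabla_x\cdot G_h+\mu^{-1/2}\partial_rG_3=J\Gamma,\qquad q'|_{r=0}=0,\qquad G_3|_{r=-1}=0.
\end{equation}
Note that $\|J\Gamma\|_{H^{k-2}}\leq CP_k$. Testing with $q'$ and using $\|q'\|_{L^2}\leq\|\partial_rq'\|_{L^2}$ bounds $F$ in $L^2$. For $1\leq|\alpha|\leq k-1$, we apply $\partial^\alpha$, test with $\partial^\alpha q'$, and move one derivative away from $J\Gamma$. By \eqref{A1},
\[\|\partial^\alpha F\|_{L^2}\leq C\big(P_k+\|F\|_{H^{k-2}}+P_k\|F\|_{L^\infty}\big).\]
The same bound follows for all derivatives of order $k-1$, by induction on the number of vertical derivatives. Indeed $\partial_rF_h=\sqrt\mu\nabla_xF_3$, and \eqref{G} gives $\partial_rG_3$, hence $\partial_rF_3$. The same argument at order two, where $A\in W^{2,\infty}$ suffices, shows that $\|F\|_{L^\infty}\leq C$. Interpolation absorbs $\|F\|_{H^{k-2}}$, and the first term of \eqref{q} is controlled.

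Integrating \eqref{G} from the bottom now gives $\|G_3\|_{H^{k-2}}\leq C\sqrt\mu P_k$. The off-diagonal entries of $A$ are $O(\sqrt\mu)$, so $F_3$ satisfies the same bound. This yields the other terms of \eqref{q}, and the bound on $a-1$. For $\partial_ta$, we differentiate \eqref{G} in time and estimate $\partial_tF$ in $H^3$ in the same way.
\end{proof}

\subsection{Quasilinear structure}
In this subsection and the next, we consider a smooth solution with $h,a>0$.

\begin{lemma}\label{lem:basic}
For $k\geq6$,
\begin{equation}\label{basic}
\|(Z^\pm,\partial_rZ^\pm,W^\pm,\nabla_\mu\tilde Z^\pm,\nabla_\mu q)\|_{H^{k-1}}+|\partial_t\eta|_{H^{k-1}}\lesssim M_k.
\end{equation}
Moreover $|\partial_ta|_{L^\infty}\lesssim1$ and $|\frac d{dt}M_6|\lesssim M_7$.
\end{lemma}
\begin{proof}
By \eqref{div}, $\partial_rZ_3^\pm=-h\nabla_x\cdot Z_h^\pm+\nabla_x\sigma\cdot\partial_rZ_h^\pm$. This bounds $\partial_rZ_3^\pm$, and then $Z_3^\pm$ by integration from the bottom. Averaging \eqref{mass} gives $\partial_t\eta=-\nabla_x\cdot(h\overline V)$, which bounds $\partial_t\eta$ and $W^\pm$. The entries of $\nabla_\mu\tilde Z^\pm$ are
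\[\nabla_x^\varphi Z_h^\pm,\qquad\sqrt\mu\,\nabla_x^\varphi Z_3^\pm,\qquad\mu^{-1/2}\partial_3^\varphi Z_h^\pm,\qquad\partial_3^\varphi Z_3^\pm,\]
and all four are controlled by $M_k$. Finally $P_k\lesssim M_k$, so \eqref{basic} follows from \eqref{q}.

The equation \eqref{els} then bounds $\partial_t\tilde Z^\pm$ in $H^{k-1}$, and $\mu^{-1/2}\partial_r\partial_tZ_h^\pm$ in $H^{k-2}$. The formula for $\partial_rZ_3^\pm$ bounds $\partial_tZ_3^\pm$ in $H^{k-2}$. With \eqref{a}, this proves the last two claims.
\end{proof}

We introduce the vorticities $\omega^\pm:=\nabla_\mu\times\tilde Z^\pm$ and the energy
\[\E_s:=\sum_{|\alpha|=s}\Big(\sum_\pm\int_Sh\,|(\tilde Z^{\pm})^\al|^2+2\int_{\T^2}a\,|\partial^\alpha\eta|^2\Big)+\sum_\pm\|\omega^\pm\|_{H^{s-1}}^2.\]

\begin{lemma}\label{lem:equiv}
For $s\geq10$, one has $\E_s\lesssim M_s^2\lesssim1+\E_s$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{basic}. For the second, $1+\E_s^{1/2}$ controls $|\eta|_{H^s}$, and therefore also $\partial^\alpha\tilde Z^\pm$ for $|\alpha|=s$. Let $Q^\pm:=\mu^{-1/2}\partial_3^\varphi\tilde Z^\pm$ and $\n_\mu:=(-\sqrt\mu\nabla_x\sigma,1)$. Then
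\begin{equation}\label{Q}
\n_\mu\cdot Q^\pm=-\nabla_x\cdot Z^\pm_h,\qquad\n_\mu\times Q^\pm=\omega^\pm-(\nabla_x,0)\times\tilde Z^\pm.
\end{equation}
Hence $Q^\pm$ is a linear combination of $\omega^\pm$ and $\nabla_x\tilde Z^\pm$, whose coefficients are smooth functions of $\sqrt\mu\nabla_x\sigma$. Since $\partial_r\tilde Z^\pm=\sqrt\mu\,hQ^\pm$, an induction on the number of vertical derivatives gives
\[\|\tilde Z^\pm\|_{H^s}+\|Q^\pm\|_{H^{s-1}}\lesssim1+\E_s^{1/2}+M_{s-1}.\]
We absorb $M_{s-1}$ by interpolating between $M_6$ and $M_s$.
\end{proof}

\begin{proposition}\label{prop:ql}
For $|\alpha|=s\geq10$, we have
\begin{equation}\label{ql}
\left\{\begin{aligned}
&D^\mp(\tilde Z^\pm)^\al+\nabla_\mu q^\al=R_1^\pm,\qquad\nabla^\varphi\cdot U^\al=R_2,\qquad D^\mp\omega^\pm=R_3^\pm&&\text{in }S,\\
&q^\al=a\,\partial^\alpha\eta,\qquad(\partial_t+V\cdot\nabla_x)\partial^\alpha\eta-U^\al\cdot N=R_4&&\text{at }r=0,\\
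&w^\al=0&&\text{at }r=-1,
\end{aligned}\right.
\end{equation}
with $\|(R_1^\pm,R_2,q^\al)\|_{L^2}+\|R_3^\pm\|_{H^{s-1}}+|R_4|_{L^2}\lesssim M_s$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:al}, the curl of \eqref{els}, and the horizontal derivatives of \eqref{bc}. They give
\begin{align*}
R_1^\pm&=-f(U^\perp)^\al-(\tilde Z^\mp)^\al\cdot\nabla_\mu\tilde Z^\pm-[\partial^\alpha;\tilde Z_j^\mp,\nabla_{\mu,j}\tilde Z^\pm]\\
&\qquad+C_t^\alpha\tilde Z^\pm+Z_j^\mp C_j^\alpha\tilde Z^\pm+(C_1^\alpha q,C_2^\alpha q,\mu^{-1/2}C_3^\alpha q),\\
R_2&=C^\alpha_jU_j,\qquad R_3^\pm=-\nabla_\mu\tilde Z_j^\mp\times\nabla_{\mu,j}\tilde Z^\pm+f\nabla_{\mu,3}\tilde U,\\
R_4&=\partial^\alpha\eta\ \partial_3^\varphi U\cdot N-[\partial^\alpha;V_j,\partial_j\eta].
\end{align*}
Every negative power of $\mu$ here occurs inside $\nabla_\mu\tilde Z^\pm$ or $\mu^{-1/2}\partial_3^\varphi q$. Both are controlled in $H^{s-1}$ by \eqref{basic}. The estimates then follow from \eqref{basic} and \eqref{A1}--\eqref{A3}.
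\end{proof}

\subsection{Energy estimates}
\begin{proposition}\label{prop:energy}
For every $s\geq10$, one has $\frac d{dt}\E_s\lesssim1+\E_s$.
\end{proposition}
\begin{proof}
We test the first equation of \eqref{ql} with $h(\tilde Z^\pm)^\al$ and sum over both signs. By \eqref{mass}, the transport terms are exact time derivatives. The pressure only meets $Z^++Z^-=2U$, and \eqref{div} gives
\begin{align*}
\int_Sh\nabla^\varphi q^\al\cdot U^\al&=\int_{\T^2}a\,\partial^\alpha\eta\,\big((\partial_t+V\cdot\nabla_x)\partial^\alpha\eta-R_4\big)-\int_Sh\,q^\al R_2\\
&=\frac12\frac d{dt}\int_{\T^2}a|\partial^\alpha\eta|^2+O(M_s^2).
\end{align*}
We used that $\partial_ta$ and $\nabla_x(aV)$ are bounded. For the vorticities, we apply \eqref{A4} with $k=s-1$. The transport fields $(Z_h^\mp,W^\mp)$ are tangent to $\partial S$ and controlled in $H^{s-1}$ by \eqref{basic}. Altogether $\frac d{dt}\E_s\lesssim M_s^2$, and Lemma \ref{lem:equiv} concludes.
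\end{proof}

\subsection{Existence scheme}
\begin{theorem}\label{thm:wp}
Let $\mu\in(0,1]$. Admissible data with $a>0$ generate a unique maximal smooth solution of \eqref{mhd}--\eqref{bc} with $h,a>0$, defined on $[0,T_{\max})$. If $T_{\max}<\infty$, then
\begin{equation}\label{crit}
\sup_{t<T_{\max}}\big(M_6+|1/h|_{L^\infty}+|1/a|_{L^\infty}\big)=\infty.
\end{equation}
If $s\geq10$ and the data satisfy \eqref{H1}--\eqref{H3}, there are $T,C>0$, depending only on $s,f,M,c_*$, such that $T_{\max}>T$ and $M_s\leq C$ on $[0,T]$.
\end{theorem}
\begin{proof}
In Steps 1 to 5, $\mu$ is fixed and the constants may depend on it.

\step1{The regularized system}
Let $\kappa\in(0,1]$ and $\dd:=\partial_t-\kappa\Delta_x$. Consider any $(\eta,Z^\pm)$ with $h>0$ and $Z_3^\pm|_{r=-1}=0$, not necessarily admissible. The vector fields
\[\mathcal T^\pm:=Z_h^\pm\cdot\nabla_x+h^{-1}\big(Z^\pm\cdot\n-(1+r)(Z^\pm\cdot\n)|_{r=0}\big)\partial_r\]
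are tangent to $\partial S$. We solve
\begin{equation}\label{reg}
\dd\eta=U|_{r=0}\cdot N,\qquad(\dd+\mathcal T^\mp)\tilde Z^\pm+fU^\perp+\nabla_\mu(p\pm\pi)=0.
\end{equation}
To define $p$ and $\pi$, let $\mathcal C^\pm$ be the commutator $[\nabla_\mu\cdot\,,\dd+\mathcal T^\mp]\tilde Z^\pm$, in which $\dd\eta$ is replaced by $U|_{r=0}\cdot N$. It contains at most one derivative of $U|_{r=0}\cdot N$ and of the coefficients of $\mathcal T^\mp$, and at most two derivatives of $\eta$. Second derivatives of $Z^\pm$ enter only linearly, through $\nabla_x\partial_rZ^\pm$. We require
\begin{equation}\label{ppi}
\left\{\begin{aligned}
&\nabla_\mu\cdot\nabla_\mu(p\pm\pi)=-\mathcal C^\pm-f\nabla^\varphi\cdot U^\perp&&\text{in }S,\\
&p=\eta,\qquad\mu^{-1/2}\n_\mu\cdot\nabla_\mu\pi=2\kappa\,\nabla_xB_h:\nabla_x^2\eta+\lambda&&\text{at }r=0,\\
&\partial_rp=\partial_r\pi=0&&\text{at }r=-1.
\end{aligned}\right.
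\end{equation}
Here $\lambda(t)$ is the constant that makes the Neumann problem for $\pi$ solvable.

\step2{Local solutions for $\kappa>0$}
Let $\mathcal X^k_T$ be the space defined by
\[\eta\in C_TH^{k+1}\cap L_T^2H^{k+2},\qquad Z^\pm\in C_TH^k,\qquad\nabla_xZ^\pm\in L_T^2H^k,\qquad Z_3^\pm|_{r=-1}=0.\]
Take an element of a ball of $\mathcal X_T^s$, with $h$ bounded from below, and compute $\mathcal T^\pm$, $p$ and $\pi$ from it. By \eqref{A3}, the traces $Z^\pm|_{r=0}\cdot N$ are bounded in $L_T^4H^s$. Therefore $\mathcal T^\pm$ is bounded in $L_T^2H^s$, $\mathcal C^\pm$ in $L_T^2H^{s-1}$, and the Neumann datum in $L_T^2H^{s-1/2}$. As $\nabla\sigma\in L^\infty_TH^s$, elliptic regularity bounds $\nabla p$ and $\nabla\pi$ in $L_T^2H^s$.

Now solve \eqref{reg} as a heat equation and two transport-diffusion equations, with these coefficients and sources. The source of the heat equation is $O(T^{1/4})$ in $L_T^2H^s$. The coefficients and sources of the other two are $O(T^{1/2})$ in $L_T^1H^s$. The condition $Z_3^\pm|_{r=-1}=0$ is preserved. By \eqref{A4}, this map sends a suitable ball into itself when $T$ is small, and the same estimates show that it is a contraction in $\mathcal X_T^{s-1}$. All these estimates are linear in the highest norm. The fixed point is therefore smooth for smooth data, on a time interval determined by the case $s=10$.

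\step3{The constraints}
By construction, $(\dd+\mathcal T^\mp)\nabla_\mu\cdot\tilde Z^\pm=0$, so both fields remain divergence-free. Let $e:=B|_{r=0}\cdot N$. Horizontal differentiation of the first equation of \eqref{reg} gives
\[B_h\cdot(\dd+V\cdot\nabla_x)\nabla_x\eta=N\cdot(B_h\cdot\nabla_xU)\qquad\text{at }r=0.\]
Combined with the equation for $B$, this yields
\[(\dd+V\cdot\nabla_x)e=-\mu^{-1/2}\n_\mu\cdot\nabla_\mu\pi+2\kappa\nabla_xB_h:\nabla_x^2\eta=-\lambda.\]
Since $\int e=\int_Sh\nabla^\varphi\cdot B=0$, the constant $\lambda$ is the mean of $e\,\nabla_x\cdot V$. Thus $e$ solves a linear homogeneous equation, and $e=0$. The solution stays admissible.

\step4{Sending $\kappa$ to $0$}
We now have $\dd+\mathcal T^\pm=\dd^\varphi+Z^\pm\cdot\nabla^\varphi$, where
\[\dd^\varphi g:=\dd g-\dd\sigma\,\partial_3^\varphi g=\partial_t^\varphi g-\kappa\big(g^{((2,0))}+g^{((0,2))}\big).\]
By Lemma \ref{lem:al} with $|\alpha|=2$, $[\partial_i^\varphi,\dd^\varphi]g$ is $\kappa$ times a combination of products $\nabla_x\nabla\sigma\,\nabla_x\partial_3^\varphi g$. Define $q$, $a$ and $\E_s$ from the current state through \eqref{press}. Comparing with \eqref{ppi}, we find
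\begin{equation}\label{force}
\|\nabla(p-q)\|_{H^{s-1}}+\|\nabla\pi\|_{H^{s-1}}\lesssim\kappa\big(M_s+|\eta|_{H^{s+1/2}}\big).
\end{equation}
Lemma \ref{lem:basic} holds with $\dd\eta$ in place of $\partial_t\eta$, and with $|\frac d{dt}M_6|\lesssim M_8$. Lemma \ref{lem:equiv} is unchanged. We repeat the proofs of Propositions \ref{prop:ql} and \ref{prop:energy} with $\dd$ in place of $\partial_t$.

Let $\mathcal D:=|\eta|_{H^{s+1}}+\sum_\pm\|\nabla_xZ^\pm\|_{H^s}$. The diffusion provides $\kappa$ times the squared norms of $\nabla_x(\tilde Z^\pm)^\al$ and $\nabla_x\partial^\alpha\eta$ in $L^2$, and of $\nabla_x\omega^\pm$ in $H^{s-1}$. Differentiating \eqref{Q} horizontally shows that this is at least $\kappa(\mathcal D^2/C-CM_s^2)$. There are four kinds of new terms.
\begin{itemize}
\item For $\dd^\varphi$, the first identity of \eqref{al} has the additional terms $2\kappa\nabla_x\partial^\alpha\sigma\cdot\nabla_x\partial_3^\varphi g$ and $\partial^\alpha\sigma\,[\partial_3^\varphi,\dd^\varphi]g$. They are $O(\kappa\mathcal D)$ in $L^2$.
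\item The commutator of the curl with $\dd^\varphi$ is $O(\kappa(\mathcal D+M_s))$ in $H^{s-1}$.
\item The weights $h$ and $a$ contribute $O(\kappa M_s(\mathcal D+M_s))$ when we integrate by parts.
\item The force $\nabla_\mu(p-q\pm\pi)$ has no curl. In the first equation of \eqref{ql}, we move one horizontal derivative away from it. By \eqref{force} and interpolation, it contributes $O\big(\kappa(M_s+\sqrt{M_s\mathcal D})(\mathcal D+M_s)\big)$.
\end{itemize}
Young's inequality absorbs all the powers of $\mathcal D$. Hence $\frac d{dt}\E_s\lesssim1+\E_s$ for every $s\geq10$, uniformly in $\kappa$.

The time derivatives of $M_6$, $h$ and $a$ are bounded in terms of $M_{10}$. The solutions therefore exist on an interval independent of $\kappa$, determined by the initial values of $M_{10}$, $\inf h$ and $\inf a$. On this interval every $M_s$ is bounded uniformly in $\kappa$. By Ascoli's theorem and \eqref{force}, a subsequence converges to a smooth solution of \eqref{mhd}--\eqref{bc}.

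\step5{Uniqueness and continuation}
Given two smooth solutions with the same data, let $\delta(t)$ be the norm \eqref{M} of their difference, with $k=s$. Subtract the two systems \eqref{ql}, keeping the coefficients of the first solution on the left. The pressure and the remainders are locally Lipschitz functions of the state, in the norms used above. The differences of coefficients multiply derivatives of the second solution, which is smooth. All these terms are thus $O(\delta)$.

The surface condition for the pressure acquires the term $(a_1-a_2)\partial^\alpha\eta_2$. It is $O(\delta)$ in $H^1$, and we remove it by subtracting its $r$-independent extension from the pressure. The equations bound the time derivative of the difference by $C\delta$ in the norm \eqref{M} with $k=s-1$. The computation of Proposition \ref{prop:energy} and the identities \eqref{Q} then give $\delta(t)^2\leq C\int_0^t\delta^2$, so $\delta=0$.

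If the supremum in \eqref{crit} is finite, Proposition \ref{prop:energy} bounds every $M_s$, and the solution can be continued.

\step6{Uniformity in $\mu$}
Assume \eqref{H1}--\eqref{H3}. As long as $t\leq1$, $M_6\leq M+1$ and $h,a\geq c_*/2$, Proposition \ref{prop:energy} and Lemma \ref{lem:equiv} give $M_s\leq C$, independently of $\mu$. By Lemma \ref{lem:basic}, $M_6$, $h$ and $a$ then vary at a rate bounded independently of $\mu$. The three conditions persist up to a time $T(s,f,M,c_*)$, and \eqref{crit} concludes.
\end{proof}

\section{The shallow-water limit}\label{sec:sw}
\subsection{Quantitative comparison with the shallow-water MHD equations}
In Els\"asser variables, the evolution equations of \eqref{smhd} form a symmetrizable hyperbolic system for $(\eta,Z_h^+,Z_h^-)$, with symmetrizer $\mathrm{diag}(2/h,\mathrm{Id},\mathrm{Id})$. Let $\uu_\sw=(\eta_\sw,Z_\sw^+,Z_\sw^-)$ be a smooth solution on $[0,T]$, with $h_\sw>0$. For a solution of \eqref{mhd}, we write
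\[Z_h^\pm=\overline Z{}^\pm+\sqrt\mu\,Y^\pm,\qquad\overline{Y^\pm}=0,\qquad\overline\uu:=(\eta,\overline Z{}^+,\overline Z{}^-),\]
so that $\|Y^\pm\|_{H^{s-1}}+\|\partial_rY^\pm\|_{H^{s-1}}\leq CM_s$. We assume that, initially,
\begin{equation}
|\overline\uu-\uu_\sw|_{H^{s-3}}\leq M\mu.\tag{H.4}\label{H4}
\end{equation}
Such data exist for every $\uu_\sw$. One takes $\overline\uu=\uu_\sw$ and any smooth $Y^\pm$ with zero vertical average, and defines $Z_3^\pm$ by incompressibility.

\begin{theorem}\label{thm:sw}
Let $s\geq10$ and $M>0$. There are $\mu_0,C>0$, depending only on $s,f,M,T$ and $\uu_\sw$, with the following property. For $\mu\leq\mu_0$ and admissible data satisfying \eqref{H3} and \eqref{H4}, one has $T_{\max}>T$, and on $[0,T]$
\[M_s\leq C,\qquad|\overline\uu-\uu_\sw|_{H^{s-3}}\leq C\mu,\qquad\|Z_h^\pm-Z_\sw^\pm\|_{H^{s-3}}\leq C\sqrt\mu.\]
\end{theorem}
\begin{proof}
\step1{Averages and fluctuations}
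From \eqref{mass},
\begin{equation}\label{avmass}
\partial_th+\nabla_x\cdot(h\overline Z{}^\pm)=0,\qquad hW^\pm=-\sqrt\mu\int_{-1}^r\nabla_x\cdot(hY^\pm)\,dr'.
\end{equation}
We average the horizontal part of \eqref{els}, integrating the vertical advection by parts. With $q'=q-\eta$, we have $h\nabla_x^\varphi q'=\nabla_x(hq')-\partial_r(q'\nabla_x\sigma)$, and $q'\nabla_x\sigma$ vanishes on $\partial S$. Therefore
\begin{equation}\label{av}
\partial_t\overline Z{}^\pm+\overline Z{}^\mp\cdot\nabla_x\overline Z{}^\pm+f\overline V{}^\perp+\nabla_x\eta=-\frac1h\Big(\mu\,\partial_j\big(h\overline{Y_j^\mp Y^\pm}\big)+\nabla_x(h\overline{q'})\Big).
\end{equation}
Subtracting the average from the equation gives
\begin{equation}\label{Y}
\partial_tY^\pm+\overline Z{}^\mp\cdot\nabla_xY^\pm+Y^\mp\cdot\nabla_x\overline Z{}^\pm+\frac f2(Y^++Y^-)^\perp=\overline{\rho^\pm}-\rho^\pm,
\end{equation}
where $\rho^\pm:=\sqrt\mu\,Y^\mp\cdot\nabla_xY^\pm+W^\mp\partial_rY^\pm+\mu^{-1/2}\nabla_x^\varphi q'$. Suppose that $M_s\leq K$ and that $h$ is bounded from below. By \eqref{q} and \eqref{avmass}, the right-hand side of \eqref{av} is bounded by $C(K)\mu$ in $H^{s-3}$, and that of \eqref{Y} by $C(K)\sqrt\mu$.

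\step2{Bootstrap}
Let $h_*:=\min h_\sw$, and let $m\geq M$ be a constant to be chosen. Consider the largest subinterval of $[0,T]$, starting at $0$, on which
\[M_6\leq m+1,\qquad h\geq h_*/2,\qquad a\geq1/2.\]
It is not trivial for small $\mu$, by \eqref{a} and \eqref{H4}. On this interval, Proposition \ref{prop:energy} gives $M_s\leq K$, where $K$ depends on $m$ but not on $\mu$. The stability estimate \eqref{A5} then gives $|\overline\uu-\uu_\sw|_{H^{s-3}}\leq C(K)\mu$.

For $\mu\leq\mu_0(K)$, we deduce that $h\geq3h_*/4$ and $|\overline\uu|_{H^7}\leq|\uu_\sw|_{H^7}+1$. Also $a\geq3/4$ by \eqref{a}, and the right-hand side of \eqref{Y} has norm at most one in $H^6$. Since \eqref{Y} is linear in $Y^\pm$, the estimate \eqref{A4} bounds $\|Y^\pm\|_{H^6}$ by a constant \emph{independent of $K$ and $m$}. Moreover $\sqrt\mu\|Z_3^\pm\|_{H^6}\leq C(K)\sqrt\mu\leq1$.

Thus $M_6$ is bounded by a constant independent of $m$. We choose $m$ larger than this constant. All three conditions are then strictly improved, and by \eqref{crit} the interval is $[0,T]$. The stated bounds have been obtained along the way.
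\end{proof}

\subsection{A note on the next order}
Let $Y_0^\pm$ solve \eqref{Y} with $Z_\sw^\pm$ in place of $\overline Z{}^\pm$, with zero right-hand side, and with the same initial value as $Y^\pm$. With $D_\sw^\pm:=\partial_t+Z_\sw^\pm\cdot\nabla_x$, set
\[\mathcal F^\pm:=-\frac1{h_\sw}\Big(\partial_j\big(h_\sw\overline{Y_{0,j}^\mp Y_0^\pm}\big)+\frac13\nabla_x\big(h_\sw^2D_\sw^-D_\sw^+h_\sw\big)\Big).\]
Let $\uu_1$ solve the linearization of \eqref{smhd} at $\uu_\sw$, with source $(0,\mathcal F^+,\mathcal F^-)$ and zero initial value.

\begin{proposition}\label{prop:next}
In Theorem \ref{thm:sw}, assume that $\overline\uu=\uu_\sw$ at $t=0$, and let $\nu:=\sum_\pm\|Y^\pm(0)\|_{H^{s-1}}$. Then, on $[0,T]$,
\[|\overline\uu-\uu_\sw-\mu\uu_1|_{H^{s-7}}\leq C(\mu^{3/2}\nu+\mu^2).\]
\end{proposition}
\begin{proof}
By \eqref{A4}, \eqref{Y} and Theorem \ref{thm:sw}, $\|Y_0^\pm\|_{H^{s-1}}\leq C\nu$ and $\|Y^\pm-Y_0^\pm\|_{H^{s-4}}\leq C\sqrt\mu$. Hence
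\[\|Y^\pm\|_{H^{s-4}}+\|\partial_tY^\pm\|_{H^{s-5}}\leq C(\nu+\sqrt\mu).\]
Let $\overline D{}^\pm:=\partial_t+\overline Z{}^\pm\cdot\nabla_x$. The definition of $W^+$ can be written
\[Z_3^+=(1+r)\overline D{}^+h+hW^++\sqrt\mu\,Y^+\cdot\nabla_x\sigma.\]
With \eqref{avmass}, it follows that $D^-Z_3^+=(1+r)\overline D{}^-\overline D{}^+h+O(\sqrt\mu\,\nu+\mu)$ in $H^{s-6}$. We integrate $\partial_rq'=-\mu hD^-Z_3^+$ from the surface and obtain
\[h\overline{q'}=\frac\mu3h^2\,\overline D{}^-\overline D{}^+h+O(\mu^{3/2}\nu+\mu^2)\qquad\text{in }H^{s-6}.\]
Expressing time derivatives by \eqref{avmass} and \eqref{av} shows that $\overline D{}^-\overline D{}^+h=D_\sw^-D_\sw^+h_\sw+O(\mu)$ in $H^{s-5}$. The right-hand side of \eqref{av} is therefore $\mu\mathcal F^\pm+O(\mu^{3/2}\nu+\mu^2)$ in $H^{s-7}$. The function $\uu_\sw+\mu\uu_1$ solves the same system with source $\mu\mathcal F^\pm+O(\mu^2)$. We conclude by \eqref{A5}.
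\end{proof}

\begin{remark}
Take $U=B=0$ initially, and $\eta$ non-constant. At $t=0$ we have $\mathcal F^\pm=-(3h)^{-1}\nabla_x\big(h^2\nabla_x\cdot(h\nabla_x\eta)\big)$, which is not identically zero. So $\uu_1\neq0$, and the rate $O(\mu)$ is optimal.

When the initial shear is $O(\mu)$, that is $\nu=O(\sqrt\mu)$, the first term of $\mathcal F^\pm$ can be dropped. The second is the dispersive correction proposed by Dellar \cite{Dellar}, which is thus correct up to $O(\mu^2)$. We do not study the Cauchy problem for his model.
\end{remark}

\section{Planar flows with shear of size one}\label{sec:shear}
Let $f=0$. We consider \emph{planar} flows, which are independent of $x_2$ and satisfy $V_2=B_2=0$. By uniqueness, this symmetry is propagated. We write $x=x_1$, $v^\pm:=Z_1^\pm$ and $w^\pm:=Z_3^\pm$, and we assume that $B_1>0$.

\subsection{Flux coordinates}
The flux function $\int_{-1}^zB_1\,dz'$ is annihilated by both $D^+$ and $D^-$. At the surface it equals a constant $\beta>0$. We choose $\sigma$ so that this function equals $\beta(1+r)$. Then $W^\pm=0$, and
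\begin{equation}\label{flux}
D^\pm=\partial_t+v^\pm\partial_x,\qquad J=\frac{2\beta}{v^+-v^-},\qquad\partial_tJ+\partial_x(Jv^\pm)=0,\qquad w^\pm=D^\pm\sigma.
\end{equation}
Since $\sigma=\int_{-1}^r(J-1)\,dr'$, any smooth pair $v^+>v^-$ determines admissible data. For $\mu=0$, the equations become
\begin{equation}\label{hyd}
\partial_tv^\pm+v^\mp\partial_xv^\pm+\partial_x\eta=0,\qquad1+\eta=\int_{-1}^0\frac{2\beta\,dr}{v^+-v^-}.
\end{equation}
The solutions of \eqref{hyd} that are independent of $r$ are the planar solutions of \eqref{smhd} with $hB_1=\beta$.

In these coordinates we use the norm $L_k:=\sum_\pm(\|v^\pm\|_{H^k}+\sqrt\mu\|w^\pm\|_{H^k})$, which imposes no smallness on the shear. We assume that, initially,
\begin{equation}
L_s\leq M,\qquad\min_rv^+(x,r)-\max_rv^-(x,r)\geq2c_*\quad\text{for all }x.\tag{H.5}\label{H5}
\end{equation}

\subsection{The hydrostatic limit}
\begin{theorem}\label{thm:shear}
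Let $s\geq10$ and $M,c_*,\beta>0$. There are $\mu_0,T,C>0$, depending only on these numbers, with the following property. For $\mu\leq\mu_0$ and smooth planar data of flux $\beta$ satisfying \eqref{H5}, one has $T_{\max}>T$ and $L_s\leq C$ on $[0,T]$.

If moreover a family $v_\ini^\pm$ of such data converges in $L^2$ to $v_{0,\ini}^\pm$ as $\mu\to0$, then \eqref{hyd} has a unique solution $v_0^\pm\in L^\infty(0,T;H^s)$ with this initial value and with $v_0^+-v_0^-$ bounded below by a positive constant. It satisfies
\[\sup_{[0,T]}\sum_\pm\|v^\pm-v_0^\pm\|_{L^2}\leq C\Big(\mu+\sum_\pm\|v_\ini^\pm-v_{0,\ini}^\pm\|_{L^2}\Big).\]
\end{theorem}
\begin{proof}
Let $c(x)$ be the mean of $\min_rv^+$ and $\max_rv^-$ at $t=0$. It is Lipschitz, and $v^-+c_*\leq c\leq v^+-c_*$ initially. We work on an interval where these inequalities hold with $c_*/2$, and where $a\geq1/2$. In Steps 1 to 3, $O(1)$ denotes a bound depending only on $s,M,c_*,\beta$ and $L_s$.

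\step1{Preliminary bounds}
By \eqref{flux}, $J$, $\sigma$ and $\eta$ are $O(1)$ in $H^s$, while $\partial_t\sigma$, $\partial_t\eta$, $w^\pm$ and $\partial_rw^\pm$ are $O(1)$ in $H^{s-1}$. So Proposition \ref{prop:press} applies with $P_s=O(1)$. The equation \eqref{els} bounds $\partial_tv^\pm$ and $\sqrt\mu\,\partial_tw^\pm$ in $H^{s-1}$, and \eqref{flux} then bounds $\partial_tw^\pm$ in $H^{s-2}$. In particular,
\[|a-1|_{W^{1,\infty}}=\mu\,O(1),\qquad|\partial_ta|_{L^\infty}=O(1),\qquad\frac d{dt}L_{s-1}=O(1).\]

\step2{Horizontal derivatives}
A dot denotes $\partial_x^s$, and $\alpha=(s,0)$. There is no vertical advection, so the good unknown is needed only for the pressure. By \eqref{els}, \eqref{al} and \eqref{flux}, we have in $L^2$
\begin{equation}\label{dot}
D^\mp\begin{pmatrix}\dot v^\pm\\\sqrt\mu\,\dot w^\pm\end{pmatrix}+\begin{pmatrix}\partial_1^\varphi\\\mu^{-1/2}\partial_3^\varphi\end{pmatrix}q^\al=O(1),\qquad D^\pm\dot J+J\partial_x\dot v^\pm=O(1).
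\end{equation}
Moreover,
\[\dot w^\pm-\partial_x\sigma\,\dot v^\pm=D^\pm\dot\sigma+\zeta^\pm,\qquad\zeta^\pm:=[\partial_x^s;v^\pm,\partial_x\sigma].\]
The functions $\zeta^\pm$ vanish at the bottom. Because $\partial_r\partial_x\sigma=\partial_xJ$, both $\zeta^\pm$ and $\partial_r\zeta^\pm$ are $O(1)$ in $L^2$. We introduce the weights
\[\theta^+:=\frac{c-v^-}{v^+-v^-},\qquad\theta^-:=\frac{v^+-c}{v^+-v^-}.\]
They are Lipschitz and bounded below by a positive constant. They are chosen so that
\[\theta^+D^++\theta^-D^-=D_c:=\partial_t+c(x)\partial_x,\]
an operator that \emph{commutes with $\partial_r$}. Consider the vector field $X:=\sum_\pm\theta^\pm(\dot v^\pm,0,\dot w^\pm)$. It satisfies $X\cdot\n=D_c\dot\sigma+\sum_\pm\theta^\pm\zeta^\pm$. By \eqref{div} and the second identity of \eqref{dot},
\[J\nabla^\varphi\cdot X=\partial_x(JX_1)+D_c\dot J+O(1)=\sum_\pm\theta^\pm\big(J\partial_x\dot v^\pm+D^\pm\dot J\big)+O(1)=O(1).\]
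Since $q^\al=a\dot\eta$ at the surface, and $X\cdot\n=0$ at the bottom, we get
\[\int_SJ\nabla^\varphi q^\al\cdot X=\int_{\T^2}a\,\dot\eta\,D_c\dot\eta+O(1)=\frac12\frac d{dt}\int_{\T^2}a\dot\eta^2+O(1).\]
We test the first equation of \eqref{dot} with $J\theta^\pm(\dot v^\pm,\sqrt\mu\,\dot w^\pm)$ and sum. This gives $\frac d{dt}\mathcal G_1=O(1)$, where
\[\mathcal G_1:=\sum_\pm\int_SJ\theta^\pm\big(|\dot v^\pm|^2+\mu|\dot w^\pm|^2\big)+\int_{\T^2}a\dot\eta^2.\]

\step3{Vertical derivatives}
The vorticities $\varpi^\pm:=\sqrt\mu\,\omega_2^\pm=\partial_3^\varphi v^\pm-\mu\partial_1^\varphi w^\pm$ satisfy
\[D^\mp\varpi^\pm=-\partial_3^\varphi v^\mp\partial_1^\varphi v^\pm-\partial_3^\varphi w^\mp\partial_3^\varphi v^\pm+\mu\,\partial_1^\varphi v^\mp\partial_1^\varphi w^\pm+\mu\,\partial_1^\varphi w^\mp\partial_3^\varphi w^\pm.\]
By Step 1, the right-hand side is $O(1)$ in $H^{s-1}$. Hence $\mathcal G:=\mathcal G_1+\sum_\pm\|\varpi^\pm\|_{H^{s-1}}^2$ satisfies $\frac d{dt}\mathcal G=O(1)$.

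Multiplied by $\sqrt\mu$, the identities \eqref{Q} express $\partial_r\tilde Z^\pm$ in terms of $\varpi^\pm$ and $\partial_x\tilde Z^\pm$. The coefficients are smooth functions of $J$ and $\sqrt\mu\,\partial_x\sigma=\sqrt\mu B_3/B_1$, which are controlled in $H^{s-1}$ by $L_{s-1}$. The induction of Lemma \ref{lem:equiv} gives $L_s^2\leq C(L_{s-1})(1+\mathcal G)$.

Together with Step 1, this closes the estimates on an interval $[0,T]$ independent of $\mu$. For small $T$ and $\mu_0$, the conditions imposed at the start of the proof persist. At fixed $\mu$, these bounds control $M_6$ and $1/h$, so $T_{\max}>T$ by \eqref{crit}.

\step4{Convergence}
By \eqref{q}, $v^\pm$ solves \eqref{hyd} up to an error $O(\mu)$ in $L^2$. Consider two such solutions, with parameters $\mu$ and $\mu'$. Let $\delta v^\pm$, $\delta J$ and $\delta\eta=\overline{\delta J}$ be their differences, and let $d:=\sum_\pm\|\delta v^\pm\|_{L^2}$. With the coefficients of the first solution, we have in $L^2$
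\[D^\mp\delta v^\pm+\partial_x\delta\eta=O(d+\mu+\mu'),\qquad D^\pm\delta J+J\partial_x\delta v^\pm=O(d).\]
We multiply the second equation by $\theta^\pm$, sum, and integrate in $r$. This gives $D_c\delta\eta+\partial_x\overline{J\sum_\pm\theta^\pm\delta v^\pm}=O(d)$. Testing the first equation with $J\theta^\pm\delta v^\pm$ therefore yields
\[\frac d{dt}\Big(\sum_\pm\int_SJ\theta^\pm|\delta v^\pm|^2+\int_{\T^2}|\delta\eta|^2\Big)\leq Cd\,(d+\mu+\mu').\]
By Gr\"onwall's lemma, the family is Cauchy in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^{s-1})$. Its limit solves \eqref{hyd}. The same estimate with $\mu'=0$ gives the error bound, and with $\mu=\mu'=0$ it gives uniqueness.
\end{proof}

\begin{remark}
If $v_{0,\ini}^\pm$ is independent of $r$, then so is $v_0^\pm$. Indeed, the solution of \eqref{smhd} with these data coincides with $v_0^\pm$ as long as it is regular, and the bound on $v_0^\pm$ prevents its breakdown. Under \eqref{H5}, planar flows thus converge to solutions of \eqref{smhd} as soon as the initial shear tends to zero, however slowly.
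\end{remark}

\appendix
\section{Product, commutator and transport estimates}\label{app}
The following facts are classical; see \cite{Majda} and \cite{Lannes}. On $S$ or $\T^2$, let $\partial^\gamma$ be any derivative of order $k\geq2$. Then
\begin{gather}
\begin{aligned}
\|g_1g_2\|_{H^k}&\leq C\big(\|g_1\|_{L^\infty}\|g_2\|_{H^k}+\|g_1\|_{H^k}\|g_2\|_{L^\infty}\big),\\
\|[\partial^\gamma,g_1]g_2\|_{L^2}&\leq C\big(\|\nabla g_1\|_{L^\infty}\|g_2\|_{H^{k-1}}+\|\nabla g_1\|_{H^{k-1}}\|g_2\|_{L^\infty}\big),
\end{aligned}\label{A1}\\
\|[\partial^\gamma;g_1,g_2]\|_{L^2}\leq C\big(\|\nabla g_1\|_{L^\infty}\|g_2\|_{H^{k-1}}+\|g_1\|_{H^{k-1}}\|\nabla g_2\|_{L^\infty}\big).\label{A2}
\end{gather}
For a smooth function $\Phi$, one has $\|\Phi(g)-\Phi(0)\|_{H^k}\leq C(\|g\|_{L^\infty})\|g\|_{H^k}$. Traces satisfy
\begin{equation}\label{A3}
\big|g|_{r=0}\big|_{H^{k-1/2}}\leq C\|g\|_{H^k},\qquad\big|g|_{r=0}\big|_{H^k}^2\leq C\|g\|_{H^k}\big(\|g\|_{H^k}+\|\nabla_xg\|_{H^k}\big).
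\end{equation}

Let $\kappa\geq0$, $k\geq3$, and let $X\in L_T^1H^k$ be tangent to $\partial S$. For $F\in L_T^1H^k$ and data in $H^k$, the equation $(\partial_t-\kappa\Delta_x+X\cdot\nabla)g=F$ has a unique solution in $C_TH^k$, without boundary condition. It satisfies
\begin{equation}\label{A4}
\frac d{dt}\|g\|_{H^k}^2+2\kappa\|\nabla_xg\|_{H^k}^2\leq C\big(\|\nabla X\|_{L^\infty}\|g\|_{H^k}+\|X\|_{H^k}\|\nabla g\|_{L^\infty}+\|F\|_{H^k}\big)\|g\|_{H^k}.
\end{equation}
The estimate follows from \eqref{A1}. The solution is obtained by replacing $\Delta_x$ with a bounded Fourier truncation, using characteristics, and passing to the limit.

Finally, let $\uu$ and $\uu'$ solve the evolution equations of \eqref{smhd}, with sources $F$ and $F'$. Assume that both are bounded in $L_T^\infty H^{k+1}\cap W^{1,\infty}([0,T]\times\T^2)$, with $k\geq3$, and that their depths are bounded from below. Then
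\begin{equation}\label{A5}
\sup_{[0,T]}|\uu-\uu'|_{H^k}\leq C\Big(|(\uu-\uu')(0)|_{H^k}+\int_0^T|F-F'|_{H^k}\,dt\Big),
\end{equation}
where $C$ depends only on these bounds, $k$, $f$ and $T$.

\begin{thebibliography}{CMST12}
\bibitem[Ali89]{Alinhac} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989).
\bibitem[AO20]{AO} D. Alonso-Or\'an, \emph{Asymptotic shallow models arising in magnetohydrodynamics}, arXiv:2008.09408.
\bibitem[ASL08]{ASL} B. Alvarez-Samaniego and D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008).
\bibitem[CL15]{CL} A. Castro and D. Lannes, \emph{Well-posedness and shallow-water stability for a new Hamiltonian formulation of the water waves equations with vorticity}, Indiana Univ. Math. J. 64 (2015).
\bibitem[CMST12]{CMST} J.-F. Coulombel, A. Morando, P. Secchi and P. Trebeschi, \emph{A priori estimates for 3D incompressible current-vortex sheets}, Comm. Math. Phys. 311 (2012).
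\bibitem[Del03]{Dellar} P. J. Dellar, \emph{Dispersive shallow water magnetohydrodynamics}, Phys. Plasmas 10 (2003).
\bibitem[DS01]{DeSterck} H. De Sterck, \emph{Hyperbolic theory of the ``shallow water'' magnetohydrodynamics equations}, Phys. Plasmas 8 (2001).
\bibitem[Fra25]{Fradin} T. Fradin, \emph{Free-surface Euler equations with density variations, and shallow-water limit}, arXiv:2507.06889.
\bibitem[Gil00]{Gilman} P. A. Gilman, \emph{Magnetohydrodynamic ``shallow water'' equations for the solar tachocline}, Astrophys. J. Lett. 544 (2000).
\bibitem[Gre99]{Grenier} E. Grenier, \emph{On the derivation of homogeneous hydrostatic equations}, M2AN Math. Model. Numer. Anal. 33 (1999).
\bibitem[GW19]{GuWang} X. Gu and Y. Wang, \emph{On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations}, J. Math. Pures Appl. 128 (2019).
\bibitem[HL14]{HaoLuo} C. Hao and T. Luo, \emph{A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows}, Arch. Ration. Mech. Anal. 212 (2014).
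\bibitem[IPTT24]{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. Taylor, \emph{Sharp well-posedness for the free boundary MHD equations}, preprint (2024).
\bibitem[Lan13]{Lannes} D. Lannes, \emph{The water waves problem}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.
\bibitem[LXY19]{LXY} C.-J. Liu, F. Xie and T. Yang, \emph{MHD boundary layers theory in Sobolev spaces without monotonicity I: well-posedness theory}, Comm. Pure Appl. Math. 72 (2019).
\bibitem[Maj84]{Majda} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.
\bibitem[Ren12]{Renardy} M. Renardy, \emph{Well-posedness of the hydrostatic MHD equations}, J. Math. Fluid Mech. 14 (2012).
\bibitem[SWZ19]{SWZ} Y. Sun, W. Wang and Z. Zhang, \emph{Well-posedness of the plasma-vacuum interface problem for ideal incompressible MHD}, Arch. Ration. Mech. Anal. 234 (2019).
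\bibitem[Tra05]{Trakhinin} Y. Trakhinin, \emph{Existence of compressible current-vortex sheets: variable coefficients linear analysis}, Arch. Ration. Mech. Anal. 177 (2005).
\bibitem[Xu20]{Xu} L. Xu, \emph{On the ideal magnetohydrodynamics in three-dimensional thin domains: well-posedness and asymptotics}, Arch. Ration. Mech. Anal. 236 (2020).
\end{thebibliography}
\end{document}
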